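# The optimal complexity of strong approximation for nonlinear stochastic heat equations with additive noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a one-dimensional stochastic reaction–diffusion equation with additive noise can be simulated. For space-time white noise and every non-affine drift in a class containing the Allen–Cahn nonlinearity, the smallest root mean square error at a point is asymptotic to $Cn^{-5/6}$, with an explicit constant $C>0$. The minimum is over all algorithms that use $n$ adaptively chosen linear functionals of the noise. An explicit scheme, of order $5/4$ in time and $5/2$ in space, attains accuracy $\varepsilon$ at cost $\varepsilon^{-6/5}$ up to logarithms. The best previous cost was about $\varepsilon^{-5/3}$. We also find the optimal order for the $L^2(0,1)$ error. For the trace-class problem of Jentzen, Kloeden and Winkel, we reduce the cost from about $\varepsilon^{-2}$ to about $\varepsilon^{-1}$.

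## 1. Introduction

### 1.1 The problem and previous results

Let $\xi$ be white noise on $\mathcal D=(0,T)\times(0,1)$. Consider

$$\partial_tu=\partial_x^2u+f(x,u)+Q^{1/2}\xi,\qquad u(0)=u_0,\tag{1}$$

with periodic or homogeneous Dirichlet boundary conditions.

Jentzen, Kloeden and Winkel [JKW] asked how to approximate $u(T)$ to root mean square accuracy $\varepsilon$ "with the least possible computational effort". They took $Q$ with eigenvalues $ck^{-1-r}$, where $r>0$ is arbitrarily small, and reduced the effort from about $\varepsilon^{-3}$ to about $\varepsilon^{-2}$. The gain comes from sampling better linear functionals of the noise, as proposed in [DG, JK].

For white noise, $Q=I$, the same idea has led to a sequence of improvements. The table ignores arbitrarily small losses in the exponents. The last two rows concern values of $u$ at grid points.

| | order in time | order in space | cost |
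|---|---|---|---|
| Gyöngy [G] | 1/4 | 1/2 | $\varepsilon^{-6}$ |
| Jentzen [J], Wang [W] | 1/2 | 1/2 | $\varepsilon^{-4}$ |
| Djurdjevac, Gerencsér, Kremp [DGK] | 1 | 1/2 | $\varepsilon^{-3}$ |
| Anzeletti, Gerencsér, Kremp [AGK] | 1 | 3/2 | $\varepsilon^{-5/3}$ |
| This paper | 5/4 | 5/2 | $\varepsilon^{-6/5}$, optimal |

The lower bounds known for additive noise [DG, MR, BGJK, DGK] concern particular families of functionals, and several have been overcome by changing the family. Davie and Gaines [DG] proved a lower bound $n^{-1/6}$ for *arbitrary* non-adaptive functionals, but for the multiplicative noise $u\xi$. As noted in [AGK], no bound of this kind was available for additive noise.

### 1.2 Setting

Let $(e_k)_{k\ge1}$ be the real trigonometric eigenbasis of $-\partial_x^2$. Its eigenvalues satisfy $\pi(k-1)\le\sqrt{\lambda_k}\le\pi k$. Let $\pi_N$ be the projection onto the span of $e_1,\dots,e_N$, and let $S_t$ be the heat semigroup. Fix $\alpha\in[\frac12,1)$. We assume the following.

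* **Noise.** $Qe_k=\mu_ke_k$, where $0\le\mu_k\le Ck^{1-2\alpha}$. The $\mu_k$ are nonincreasing, and they coincide when the $\lambda_k$ coincide. White noise corresponds to $\alpha=\frac12$.
* **Drift.** $f(x,y)$ is $C^5$, and periodic in $x$ in the periodic case. Its partial derivatives of order $0,\dots,5$ are bounded by $C(1+|y|^\beta)$ for some $\beta\ge1$. Moreover $f'\le L$ for some $L\ge0$, where primes denote $y$-derivatives.
* **Initial value.** $u_0\in C^\alpha$ is deterministic and satisfies the boundary conditions.

In the Dirichlet case we may and do assume $f(0,0)=f(1,0)=0$. To arrange this, subtract from $u$ the cubic polynomial $\phi$ with $\phi=0$ and $\partial_x^2\phi=-f(x,0)$ at $x=0,1$.

Put $\mathcal H=L^2(\mathcal D)$. A *query* is an observation $\xi(a)$ with $a\in\mathcal H$. An *algorithm* makes queries one at a time. The next query, the decision to stop and the output are arbitrary measurable functions of the earlier answers and of an independent random seed.

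The *cost* counts queries, arithmetic operations, and evaluations of $f$ and of elementary functions. The numbers $\mu_k$, $\langle u_0,e_k\rangle$ and $\sum_{k\ge2}\mu_k/\lambda_k$ are regarded as given.

We write
$$u=Su_0+O+v,$$
where $O$ is the Gaussian solution of (1) with $f=0$ and $u_0=0$. Each point value or Fourier coefficient of $O(t)$ is a single query.

### 1.3 Results

Fix $z_*=(T,x_*)$ with $0<x_*<1$. Let $\mathrm{err}_n$ be the infimum of $(\mathbb E|u(z_*)-\hat u|^2)^{1/2}$ over the outputs $\hat u$ of all algorithms with at most $n$ queries. Define $\overline{\mathrm{err}}_n$ in the same way, allowing at most $n$ queries on average.

Let $G_z$ be the random Green function of $\partial_t-\partial_x^2-f'(u)$ with observation point $z$, and put
$$\psi=G_{z_*}\,f''(u).$$
For $\varphi\in\mathcal H$ with positive and negative parts $\varphi_\pm$, define

$$\Lambda(\varphi)=\frac3{10}\Big[\Big(c_0\int_{\mathcal D}\varphi_+^{3/4}\Big)^{8/3}+\Big(c_0\int_{\mathcal D}\varphi_-^{3/4}\Big)^{8/3}\Big],\qquad c_0=\frac1{\pi^2}\int_0^1\sqrt{1-s^4}\,ds .$$

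**Theorem 1 (exact minimal error).** *Let $Q=I$. Then*

$$\lim_{n\to\infty}n^{5/3}\,\mathrm{err}_n^2=\mathbb E\Lambda(\psi),\qquad \lim_{n\to\infty}n^{5/3}\,\overline{\mathrm{err}}_n^{\,2}=\big(\mathbb E[\Lambda(\psi)^{3/8}]\big)^{8/3}.$$

*Both limits are finite. They are positive if and only if $f''\not\equiv0$.*

Theorem 1 places no restriction on arithmetic. The next theorem shows that its exponent is attained, up to logarithms, by a time-stepping scheme.

**Theorem 2 (an explicit scheme).** *Let $N\ge3$ be odd, and put $M=N^2$ and $t_m=mT/M$. The scheme (13) below uses $2N^3$ fixed queries and has cost $O(N^3\log^3N)$. For every $q<\infty$, its output satisfies*

$$\max_{m\le M}\ \sup_x\ \big(\mathbb E|v(t_m,x)-w_m(x)|^q\big)^{1/q}\le C\,N^{-2-\alpha}(\log N)^C .$$

*In particular, for white noise, $u(z_*)$ can be computed to root mean square accuracy $\varepsilon$ at cost $O(\varepsilon^{-6/5}|\log\varepsilon|^{C})$.*

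Since $q$ is arbitrary, for white noise the maximum error over the whole space-time grid is $O(N^{-5/2+\delta})$ in every $L^q(\Omega)$, for every $\delta>0$. This bound is directly comparable with [AGK], where two or three derivatives of $f$ suffice for the lower rates.

For the error criterion of [JKW], define $\mathrm{err}_n^{L^2}$ like $\mathrm{err}_n$, with error $(\mathbb E\|u(T)-\hat u\|^2_{L^2(0,1)})^{1/2}$.

**Theorem 3 (the $L^2$ error).** *Let $u_0$ be Lipschitz, and let $\mu_k\asymp k^{1-2\gamma}$ with $\frac12\le\gamma<\frac32$.*

1. *$\mathrm{err}^{L^2}_n\asymp n^{-\gamma}$.*
2. *If $\gamma<1$, the minimal cost of accuracy $\varepsilon$ is of exact order $\varepsilon^{-1/\gamma}$.*
3. *If $\gamma\ge1$, cost $O(\varepsilon^{-1-\delta})$ suffices for every $\delta>0$.*

The problem of [JKW] has $\gamma=1+r/2$. For $0<r<1$, the number of queries it needs is therefore of exact order $\varepsilon^{-2/(2+r)}$. Its cost exponent lies between $2/(2+r)$ and $1$. Thus $1$ is the best exponent valid for all small $r$. We do not close the remaining gap in arithmetic cost for a fixed $r$.

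### 1.4 Method

Given any answers, the unobserved noise is still Gaussian. The remaining error is then governed by the Malliavin Hessian of $u(z_*)$, restricted to the unobserved directions. The eigenvalues of its leading part obey a parabolic Weyl law and decay like $j^{-4/3}$. Their $\ell^2$ tail is of order $n^{-5/6}$. The scheme approximates the conditional expectation of $v$ by averaging the drift over the unobserved noise.

Several ingredients have precedents.

* Conditional Gaussianity under adaptive queries is standard in information-based complexity [TWW].
* Exact error constants for SDEs, with point evaluations of the noise, go back to [CC, M].
* Lower bounds through quadratic functionals of the noise appear in [DG, D].
* Conditioning on Legendre coefficients of the noise is used for SDEs in [FLO].
* Averaging over unresolved variables is the principle of optimal prediction [CKK].

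## 2. Preliminaries

We write $\|\cdot\|$ for the norm of $\mathcal H$ and for operator norms on $\mathcal H$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $2\le q<\infty$, and $\|\cdot\|_\infty$ for the supremum norm of a function. Constants in $\lesssim$ do not depend on $N$, $n$ or the points considered. The symbols $\lessapprox$ and $\tilde O$ allow an additional fixed power of $\log N$. For $z=(t,x)$ and $z'=(t',x')$, put $d(z,z')=|t-t'|^{1/2}+|x-x'|$.

### 2.1 The solution and its derivatives

The heat kernel with observation point $z=(t,x)$ is

$$p_z=\sum_ke_k(x)\,p_{k,t}\otimes e_k,\qquad p_{k,t}(s)=e^{-\lambda_k(t-s)}\mathbf 1_{s<t}.$$

It satisfies $\sup_z\|p_z\|<\infty$. Put $\mathcal P\varphi(z)=\langle p_z,\varphi\rangle$. Then $v=\mathcal Pf(u)$ and $O(z)=\xi(Q^{1/2}p_z)$. Summing over modes gives

$$\mathbb E|O(z)-O(z')|^2\lesssim\sum_kk^{-1-2\alpha}\min\big(1,k^2d(z,z')^2\big)\lesssim d(z,z')^{2\alpha}.\tag{2}$$

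In particular $O$ is continuous, and $\|O\|_\infty$ has Gaussian tails.

For a bounded function $a\le L$, write $(\partial_t-\partial_x^2-a)^{-1}\varphi(z)=\langle G^a_z,\varphi\rangle$, with zero initial value. The Feynman–Kac formula gives

$$e^{-T\|a\|_\infty}p_z\le G_z^a\le e^{LT}p_z.\tag{3}$$

For continuous $X$, a solution of $u=X+\mathcal Pf(u)$ satisfies $f(u)=f(X)+a\,(u-X)$ with $a\le L$. Hence $\|u-X\|_\infty\le Te^{LT}\|f(X)\|_\infty$, and the solution map $\Phi:X\mapsto u$ is defined on all of $C(\overline{\mathcal D})$. By the implicit function theorem and (3), $\Phi$ is $C^2$ with polynomially bounded derivatives.

Put $b=f'(u)$, so that $G_z=G^b_z$. The function $Su_0$ is $\alpha$-Hölder for $d$, and $\mathcal P$ maps bounded functions to $d$-Lipschitz functions. Therefore

$$\|u\|_\infty\lesssim1+\|O\|_\infty^\beta,\qquad \|b(z)-b(z')\|_q\lesssim d(z,z')^\alpha.\tag{4}$$

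Let $\nabla$ denote the Malliavin derivative [N]. The chain rule for $u=\Phi(Su_0+O)$ gives

$$\nabla u(z)=Q^{1/2}G_z,\qquad \nabla^2u(z)=\int_{\mathcal D}G_z(z')\,f''(u)(z')\;Q^{1/2}G_{z'}\otimes Q^{1/2}G_{z'}\,dz'.\tag{5}$$

Duhamel's formula gives, with $A_z=\mathcal P^*(bp_z)$,

$$G_z-p_z=\mathcal P^*(bG_z)=A_z+\int_{\mathcal D}G_z(z')\,b(z')\,A_{z'}\,dz'.\tag{6}$$

### 2.2 Conditioning on the answers

Consider an algorithm that stops almost surely. Let $\mathcal T$ be the $\sigma$-field generated by its seed and its answers. Let $R$ be the $\mathcal T$-measurable orthogonal projection onto the complement of the span of its queries.

Conditionally on $\mathcal T$, the noise has the law of
$$a\mapsto\langle\mathfrak m,a\rangle+\xi'(Ra),$$
where $\mathfrak m$ lies in the span of the queries and $\xi'$ is a white noise. For a fixed number of queries this follows by induction, because the next query is deterministic given the past. The same induction defines $\xi(a)$ for an adaptively chosen $a$, as the limit in probability of its expansion in a fixed orthonormal basis. For a random number $\nu$ of queries, restrict to each event $\{\nu=j\}$.

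**Lemma 4.** *Let $V=u(z)$ or $V=v(z)$.*

*(a) $\|V-\mathbb E[V|\mathcal T]\|_q\lesssim\big\|\,\|R\nabla V\|\,\big\|_q$.*

*(b) Every $\mathcal T$-measurable $\hat V$ satisfies $\mathbb E|V-\hat V|^2\ge\frac12\mathbb E\|R\,\mathbb E[\nabla^2V|\mathcal T]\,R\|_{HS}^2$.*

*(c) With $a=R\,\mathbb E[\nabla V|\mathcal T]$, one has $\mathbb E|V-\mathbb E[V|\mathcal T]-\xi(a)|^2\le\frac12\mathbb E\|R\,\nabla^2V\,R\|_{HS}^2$.*

*Proof.* Work under the conditional law, with expectation $\mathbb E'$. The field $O$ is still a continuous Gaussian field. By the chain rule, the derivatives of $V$ with respect to $\xi'$ are $R\nabla V$ and $R\nabla^2VR$. Part (a) is then the Gaussian Poincaré inequality in $L^q$ [P].

Let $V=\sum_jV_j$ be the chaos expansion in $\xi'$. By [N, §1.2], we have $V_1=\xi'(a)=\xi(a)$ and

$$\|\mathbb E'R\nabla^2VR\|_{HS}^2=2\,\mathbb E'V_2^2,\qquad \mathbb E'\|R\nabla^2VR\|_{HS}^2=\sum_{j\ge2}j(j-1)\,\mathbb E'V_j^2 .$$

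Taking expectations gives (b) and (c). ∎

### 2.3 A fixed family of queries

Let $N\ge3$ be odd, and put $M=N^2$, $h=T/M$ and $t_m=mh$. Let $\Pi$ be the orthogonal projection of $\mathcal H$ onto the functions $\sum_{k\le N}a_k(t)e_k(x)$ in which every $a_k$ is affine on every interval $[t_m,t_{m+1})$. It has rank $2N^3$ and commutes with $Q$. Put $\Pi^\perp=I-\Pi$.

Extend $\varphi\in\mathcal H$ by zero to $t>T$, and define the seminorm

$$\omega(\varphi)^2=\|(I-\pi_N)\varphi\|^2+\frac1h\int_0^h\|\varphi(\cdot+\tau,\cdot)-\varphi\|^2\,d\tau .$$

**Lemma 5.** *We have*

$$\|\Pi^\perp\varphi\|\le\omega(\varphi),\qquad\|\Pi^\perp\mathcal P^*\varphi\|\lesssim N^{-2}\omega(\varphi),\qquad\omega(Q^{1/2}p_z)\lesssim N^{-\alpha}.$$

*In particular, $\|\Pi^\perp\mathcal P^*\|\lesssim N^{-2}$ and $\|\Pi^\perp Q^{1/2}p_z\|\lesssim N^{-\alpha}$.*

*Proof.* Let $y$ be a function of time, and let $\bar y$ be its average on each time step. On one step, $\int|y-\bar y|^2=\frac1{2h}\iint|y(s)-y(s')|^2$. Summing over the steps gives

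$$\|y-\bar y\|_{L^2}^2\le\frac1h\int_0^h\|y(\cdot+\tau)-y\|_{L^2}^2\,d\tau.\tag{7}$$

Applying this to each mode $\varphi_k$, $k\le N$, proves the first claim.

The $k$th mode of $\mathcal P^*\varphi$ is $y_k(s)=\int_0^\infty e^{-\lambda_k\tau}\varphi_k(s+\tau)\,d\tau$. For $k>N$ we have $\|y_k\|_{L^2}\le\lambda_k^{-1}\|\varphi_k\|_{L^2}$. For $k\le N$, the distance from $y_k$ to the piecewise affine functions is at most $h\|\dot y_k-\overline{\dot y_k}\|_{L^2}$. The map $\varphi_k\mapsto\dot y_k=\lambda_ky_k-\varphi_k$ has norm at most $2$ on $L^2(0,\infty)$ and commutes with the shifts in (7). So (7), applied to $\dot y_k$, proves the second claim.

The function $p_{k,t}$ takes values in $[0,1]$, has total variation at most $2$, and has squared $L^2$ norm $\lesssim k^{-2}$. Hence

$$\omega(Q^{1/2}p_z)^2\lesssim\sum_{k\le N}\mu_kh+\sum_{k>N}\mu_kk^{-2}\lesssim N^{-2\alpha}.\qquad∎$$

## 3. Proof of Theorem 1

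### 3.1 The leading part of the Hessian

Put $H=\nabla^2u(z_*)$. For $\varphi\in\mathcal H$, put

$$K_\varphi=\int_{\mathcal D}\varphi(z)\,Q^{1/2}p_z\otimes Q^{1/2}p_z\,dz .$$

We state the next lemma for general $Q$, for use in Section 6.

**Lemma 6.** *Let $R_0$ be a deterministic orthogonal projection with $\|R_0Q^{1/2}\mathcal P^*\|\le A$ and $\sup_z\|R_0Q^{1/2}p_z\|\le B$. For every $\psi^\circ\in L^2(\Omega;\mathcal H)$,*

$$\big(\mathbb E\|R_0(H-K_{\psi^\circ})R_0\|_{HS}^2\big)^{1/2}\le AB\,\big(\mathbb E\|\psi-\psi^\circ\|^2\big)^{1/2}+CA^2 .$$

*The constant $C$ does not depend on $R_0$, $\psi^\circ$ or $x_*$.*

*Proof.* By (6), $R_0Q^{1/2}G_z=y_z+\tilde y_z$, where $y_z=R_0Q^{1/2}p_z$ and $\|\tilde y_z\|\lesssim A\|b\|_\infty$. By (5), the operator to be estimated is

$$\int(\psi-\psi^\circ)\,y_z\otimes y_z\,dz+\int\psi\,\big(y_z\otimes\tilde y_z+\tilde y_z\otimes y_z+\tilde y_z\otimes\tilde y_z\big)\,dz .$$

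The map $\varphi\mapsto\int\varphi(z)y_z\,dz$ equals $R_0Q^{1/2}\mathcal P^*$. Hence every family $c_z\in\mathcal H$ satisfies
$$\Big\|\int y_z\otimes c_z\,dz\Big\|_{HS}\le A\Big(\int\|c_z\|^2\,dz\Big)^{1/2}.$$
This bounds the first integral by $AB\|\psi-\psi^\circ\|$, and each mixed term by $CA^2\|b\|_\infty\|\psi\|$. The triangle inequality bounds the last term by $CA^2\|b\|_\infty^2\|\psi\|$. All moments of $\|b\|_\infty$ and $\|\psi\|$ are bounded, by (3) and (4). ∎

### 3.2 Two spectral lemmas

Let $K$ be a self-adjoint Hilbert–Schmidt operator. Let $\kappa_j^+$ and $-\kappa_j^-$ be its positive and negative eigenvalues, ordered by decreasing modulus and padded with zeros. Put

$$\mathrm{tail}_n(K)=\tfrac12\sum_{j>n}\big[(\kappa_j^+)^2+(\kappa_j^-)^2\big].$$

**Lemma 7.** *The minimum of $\frac12\|RKR\|_{HS}^2$ over orthogonal projections $R$ of corank at most $n$ equals $\mathrm{tail}_n(K)$.*

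*Proof.* The min–max principle gives $\kappa_j^\pm(RKR)\ge\kappa_{j+n}^\pm(K)$. This proves the lower bound.

For equality, let $\phi_j^\pm$ be the corresponding unit eigenvectors. For each $j\le n$, remove the direction $(\kappa_j^+)^{1/2}\phi_j^++(\kappa_j^-)^{1/2}\phi_j^-$, omitting terms with zero eigenvalue. If both eigenvalues are nonzero, the remaining direction in this invariant plane is $(\kappa_j^-)^{1/2}\phi_j^+-(\kappa_j^+)^{1/2}\phi_j^-$, and the quadratic form of $K$ vanishes on it. So only the eigenvalues with $j>n$ survive. ∎

A *step function* is a function that is constant on each rectangle of a finite partition of $\mathcal D$ into axis-parallel rectangles.

**Lemma 8 (Weyl law).** *Let $Q=I$ and let $\varphi$ be a step function. Then $n^{5/3}\,\mathrm{tail}_n(K_\varphi)\to\Lambda(\varphi)$.*

*Proof.* We use Dirichlet–Neumann bracketing. On a rectangle $J$ with side lengths $l_1,l_2$, consider the form
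$$\mathcal E_J(g)=\int_J|\partial_tg|^2+|\partial_x^2g|^2 .$$
Take as its domain either the closure of $C_c^\infty(J)$, or all $g\in L^2(J)$ for which it is finite. The associated operator is the tensor sum of $-\partial_t^2$ and $\partial_x^4$. The boundary conditions are Dirichlet and clamped in the first case, and Neumann and free in the second. In both cases the eigenvalues are
$$\big(\pi(i+O(1))/l_1\big)^2+\big(\pi(j+O(1))/l_2\big)^4,\qquad i,j\ge1 .$$
Counting lattice points shows that the number of eigenvalues below $E$ is $(c_0|J|+o(1))E^{3/4}$ as $E\to\infty$.

For $a\in\mathcal H$ and $g=\mathcal Pa$, we have

$$\langle K_\varphi a,a\rangle=\int\varphi g^2,\qquad\|a\|^2=\|\partial_tg\|^2+\|\partial_x^2g\|^2+\|\partial_xg(T)\|_{L^2(0,1)}^2 .$$

The second identity follows by expanding $\int(\dot g_k+\lambda_kg_k)^2\,dt$ for each mode.

Let $\mathcal N(\kappa)$ be the number of eigenvalues of $K_\varphi$ above $\kappa>0$. It is the largest dimension of a subspace on which $\int\varphi g^2-\kappa\|a\|^2$ is positive definite. Writing $\varphi_J$ for the value of $\varphi$ on $J$, we have

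$$\int\varphi g^2-\kappa\|a\|^2\le\sum_{J:\ \varphi_J>0}\Big(\varphi_J\int_Jg^2-\kappa\,\mathcal E_J(g)\Big).$$

Equality holds for $g\in\bigoplus_{\varphi_J>0}C_c^\infty(J)$, and all these $g$ lie in $\mathcal P\mathcal H$. Hence $\mathcal N(\kappa)$ lies between the sums of the two counting functions above, taken at $E=\varphi_J/\kappa$. It follows that
$$\kappa^{3/4}\mathcal N(\kappa)\to c_0\int\varphi_+^{3/4}\qquad(\kappa\to0).$$

Therefore $j^{4/3}\kappa_j^+\to(c_0\int\varphi_+^{3/4})^{4/3}$, and likewise for $\kappa_j^-$. The claim follows from $\sum_{j>n}j^{-8/3}\sim\frac35n^{-5/3}$. ∎

### 3.3 The two limits

We treat both problems together. For a random variable $\Lambda\ge0$, let $\mathcal V(\Lambda)=\mathbb E\Lambda$ in the first problem and $\mathcal V(\Lambda)=(\mathbb E\Lambda^{3/8})^{8/3}$ in the second. Write $\mathrm e_n$ for the corresponding minimal error.

Fix $\delta\in(0,\frac12)$ and $\epsilon>0$. By density, there is a random step function $\psi^\circ$ with the following properties:

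* it takes finitely many values in $\mathcal H$;
* it is determined by finitely many fixed queries, say $n_0$ of them;
* $\mathbb E\|\psi-\psi^\circ\|^2\le\epsilon^2$.

Put $K=K_{\psi^\circ}$ and $\Lambda^\circ=\Lambda(\psi^\circ)$. Lemma 8 holds uniformly over the finitely many values of $\psi^\circ$.

For large $n$, let $N$ be the largest odd integer with $n_0+2N^3+1\le\delta n$. The *preliminary queries* are the $n_0$ queries above together with a basis of the range of $\Pi$. For an algorithm that starts with these queries, $K$ is $\mathcal T$-measurable and $R\le\Pi^\perp$. Lemmas 5 and 6, with $A\lesssim N^{-2}$ and $B\lesssim N^{-1/2}$, then give

$$\big(\mathbb E\|R(H-K)R\|_{HS}^2\big)^{1/2}\le\big(C\delta^{-5/6}\epsilon+o(1)\big)\,n^{-5/6},\tag{8}$$

uniformly over such algorithms.

**Lower bound.** Take any admissible algorithm, and let $\nu$ be its number of queries. Add the preliminary queries at the start without changing the output. Then $R$ has corank at most $j=\nu+\lfloor\delta n\rfloor$. By Lemma 4(b), conditional Jensen, (8) and Lemma 7, the error is at least

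$$\big(\mathbb E\,\mathrm{tail}_j(K)\big)^{1/2}-\big(C\delta^{-5/6}\epsilon+o(1)\big)n^{-5/6}.$$

Since $j\ge\lfloor\delta n\rfloor$, Lemma 8 gives $\mathrm{tail}_j(K)\ge(1-o(1))\Lambda^\circ j^{-5/3}$. In the first problem, $j\le(1+\delta)n$. In the second, $\mathbb Ej\le(1+\delta)n$, and Hölder's inequality gives
$$\mathbb E[(\Lambda^\circ)^{3/8}]\le\big(\mathbb E[\Lambda^\circ j^{-5/3}]\big)^{3/8}(\mathbb Ej)^{5/8}.$$
In both problems we obtain

$$\liminf_n n^{5/6}\mathrm e_n\ge(1+\delta)^{-5/6}\,\mathcal V(\Lambda^\circ)^{1/2}-C\delta^{-5/6}\epsilon .$$

**Upper bound.** In the first problem put $\vartheta=1$. In the second put $\vartheta=(\Lambda^\circ)^{3/8}/\mathbb E[(\Lambda^\circ)^{3/8}]$, or $\vartheta=1$ if the denominator vanishes. Use the following algorithm.

1. Make the preliminary queries. They determine $K$ and $\vartheta$.
2. Put $j=\lfloor\delta n+(1-2\delta)n\vartheta\rfloor$, and query the at most $j$ directions given by Lemma 7 for $K$. After this, $\frac12\|RKR\|_{HS}^2\le\mathrm{tail}_j(K)$.
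3. Make the single query in Lemma 4(c), and output the estimator given there.

The number of queries is at most $\delta n+j$, so the algorithm is admissible. Lemma 4(c), (8) and Lemma 8 give

$$\limsup_n n^{5/6}\mathrm e_n\le(1-2\delta)^{-5/6}\,\mathcal V(\Lambda^\circ)^{1/2}+C\delta^{-5/6}\epsilon .$$

The functional $\Lambda$ is continuous on $\mathcal H$, and $\Lambda(\varphi)\lesssim\|\varphi\|^2$. Hence $\mathcal V(\Lambda^\circ)\to\mathcal V(\Lambda(\psi))<\infty$ as $\epsilon\to0$. Letting $\epsilon\to0$ and then $\delta\to0$ proves both limits.

### 3.4 Positivity

If $f''\equiv0$, then $\psi=0$. Otherwise $f''(x_1,y_1)\ne0$ for some $x_1\in(0,1)$ and some $y_1$.

Choose a continuous $\tilde u$ with the prescribed initial and boundary conditions and with $\tilde u(T/2,x_1)=y_1$. Then $\tilde u=\Phi(Su_0+o)$, where $o=\tilde u-\mathcal Pf(\tilde u)-Su_0$. The function $o$ is continuous, vanishes at $t=0$ and satisfies the boundary conditions. It therefore lies in the uniform closure of $\mathcal P\mathcal H$, which is the support of the law of $O$.

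Since $\Phi$ is continuous, with positive probability $f''(u)\neq0$ on a neighbourhood of $(T/2,x_1)$. By (3), $G_{z_*}>0$ on $\mathcal D$. So $\Lambda(\psi)>0$ on this event. ∎

## 4. The nonlinear part is close to its conditional mean

We return to general $Q$. Let $\mathcal F_N$ be the $\sigma$-field generated by the queries in the range of $\Pi$, and put $\bar v=\mathbb E[v|\mathcal F_N]$.

**Proposition 9.** *$\sup_z\|v(z)-\bar v(z)\|_q\lesssim N^{-2-\alpha}$.*

For white noise, this shows that $2N^3+1$ non-adaptive queries already attain the order in Theorem 1.

*Proof.* We have $\nabla v(z)=Q^{1/2}(G_z-p_z)$. By Lemma 4(a), (6), (3) and Hölder's inequality, it suffices to prove, for all $q$,
$$\sup_z\big\|\,\|\Pi^\perp Q^{1/2}A_z\|\,\big\|_q\lesssim N^{-2-\alpha}.$$
Write $bp_z=b(z)p_z+\varphi$, where $\varphi=(b-b(z))p_z$. The operator $Q^{1/2}$ is bounded and commutes with $\mathcal P^*$ and $\Pi$. So Lemma 5 gives

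$$\|\Pi^\perp Q^{1/2}A_z\|\lesssim N^{-2}\big(|b(z)|N^{-\alpha}+\omega(\varphi)\big).$$

It remains to prove $\|\omega(\varphi)\|_q\lesssim N^{-\alpha}$.

We extend the functions in space. In the periodic case, extend $p_z$ and $b$ periodically. In the Dirichlet case, extend $p_z$ oddly and $b$ evenly, with period $2$. Extend $b$ constantly in time beyond $T$.

For $k>N$, the average of $1-\cos(\sqrt{\lambda_k}\,y)$ over $0<y<1/N$ is at least $1-1/\pi$. Parseval's identity therefore gives

$$\|(I-\pi_N)\varphi\|^2\lesssim N\int_0^{1/N}\|\varphi(\cdot,\cdot+y)-\varphi\|_{L^2}^2\,dy,$$

where the $L^2$ norm is over $(0,T)$ times one period. Thus it suffices to bound $\varphi(\cdot+\zeta)-\varphi$ by $C\epsilon^\alpha$ in $L^q(\Omega;L^2)$, for every shift $\zeta$ in space or in time of parabolic length $\epsilon\lesssim1/N$.

Let $d_z$ be the parabolic distance to the nearest image of $z$ under the extension. The Gaussian bounds for the heat kernel give

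$$|p_z|\lesssim d_z^{-1},\qquad|\partial_yp_z|\lesssim d_z^{-2},\qquad|\partial_sp_z|\lesssim d_z^{-3}.$$

A parabolic ball of radius $\epsilon$ has volume of order $\epsilon^3$, so $d_z^{-1}$ is bounded in $L^2$, uniformly in $z$. Now write

$$\varphi(\cdot+\zeta)-\varphi=\big(b(\cdot+\zeta)-b\big)\,p_z(\cdot+\zeta)+\big(b-b(z)\big)\big(p_z(\cdot+\zeta)-p_z\big).$$

By (4) and Minkowski's inequality, the norm of this expression in $L^q(\Omega;L^2)$ is at most a constant times

$$\epsilon^\alpha+\big\|d_z^\alpha\,(p_z(\cdot+\zeta)-p_z)\big\|_{L^2}.$$

The region $d_z\le2\epsilon$ contributes $O(\epsilon^\alpha)$, because $p_z$ is bounded in $L^2$. On the region $d_z>2\epsilon$,
$$d_z^\alpha\,|p_z(\cdot+\zeta)-p_z|\lesssim\epsilon\,d_z^{\alpha-2}\le\epsilon^\alpha d_z^{-1}.$$
This also contributes $O(\epsilon^\alpha)$. ∎

## 5. The scheme and the proof of Theorem 2

### 5.1 Definition

**The observed noise.** On $[0,h)$ put $L_0=h^{-1/2}$ and $L_1(\tau)=\sqrt{3/h}\,(2\tau/h-1)$, and extend both by zero. The queries are the independent standard normal variables

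$$\xi_{m,i,k}=\xi\big(L_i(\cdot-t_m)\otimes e_k\big),\qquad 0\le m<M,\quad i\in\{0,1\},\quad k\le N .$$

Split $O=O^{\rm lo}+Y$, where $O^{\rm lo}(z)=\xi(\Pi Q^{1/2}p_z)$. The field $Y$ is independent of $\mathcal F_N$. Its variance is

$$\sigma^2(t,x)=\sum_k\mu_kr_k(t)e_k(x)^2,\qquad r_k(t)=\|\Pi^\perp(p_{k,t}\otimes e_k)\|^2 .$$

For $k>N$ we have $r_k(t)=(1-e^{-2\lambda_kt})/(2\lambda_k)$.

Put $Z=\pi_NSu_0+O^{\rm lo}=\sum_{k\le N}Z_ke_k$. Define the elementary functions $J_{k,i}(\tau)=\int_0^\tau e^{-\lambda_k(\tau-s)}L_i(s)\,ds$. For $k\le N$ and $0\le\tau\le h$,

$$\begin{aligned}Z_k(t_m+\tau)&=e^{-\lambda_k\tau}Z_k(t_m)+\sqrt{\mu_k}\,\big(\xi_{m,0,k}J_{k,0}(\tau)+\xi_{m,1,k}J_{k,1}(\tau)\big),\\ r_k(t_m+\tau)&=e^{-2\lambda_k\tau}r_k(t_m)+\int_0^\tau e^{-2\lambda_ks}\,ds-J_{k,0}(\tau)^2-J_{k,1}(\tau)^2,\end{aligned}\tag{9}$$

with $Z_k(0)=\langle u_0,e_k\rangle$ and $r_k(0)=0$. In place of $\sigma^2$, the scheme uses

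$$\hat\sigma^2(t,x)=\sum_{k\le N}\mu_kr_k(t)e_k(x)^2+\sum_{k>N}\frac{\mu_k}{2\lambda_k}.\tag{10}$$

By Lemma 5, $\sigma$ and $\hat\sigma$ are both $O(N^{-\alpha})$.

**The averaged drift.** Fix a $C^5$ spline $\chi$ with $0\le\chi'\le1$, with $\chi(y)=y$ on $[-1,1]$, and with $\chi'$ compactly supported. Put
$$B_N=(\log N)^{\beta+1},\qquad f_N(x,y)=f\big(x,B_N\chi(y/B_N)\big).$$
Then $f_N'\le L$, and all derivatives of $f_N$ of order $0,\dots,5$ are $\tilde O(1)$. Suppressing the argument $x$, define

$$F(y,\sigma)=\tfrac23f_N(y)+\tfrac16f_N(y+\sqrt3\sigma)+\tfrac16f_N(y-\sqrt3\sigma).\tag{11}$$

Taylor's formula gives

$$F(y,\sigma)=f_N(y)+\tfrac12\sigma^2f_N''(y)+\tfrac18\sigma^4f_N''''(y)+\tilde O(\sigma^5).\tag{12}$$

The same expansion holds for the mean of $f_N$ under the normal law with mean $y$ and variance $\sigma^2$.

**Quadrature.** Put $\ell=\lceil\log N\rceil$. Divide $[t_m,t_{m+1}]\times[0,1]$ into $N$ cells of width $1/N$. On each cell use the tensor product of Fejér's first rule with $5\ell+1$ nodes in each variable. This rule has positive weights and is exact for polynomials of degree at most $5\ell$ in each variable. Call the composite rule $\mathcal Q_m$.

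**The recursion.** Start from $w_{-1}=w_0=0$. For $t\in[t_m,t_{m+1})$, put

$$\begin{aligned}\hat w(t)&=w_m+\frac{t-t_m}h\,(w_m-w_{m-1}),\qquad g=F(Z+\hat w,\hat\sigma),\\ w_{m+1}&=S_hw_m+\sum_{k\le N}\mathcal Q_m\big[e^{-\lambda_k(t_{m+1}-t)}e_k(x)\,g(t,x)\big]\,e_k .\end{aligned}\tag{13}$$

**Cost.** In one step the nodes form $O(\ell^2)$ shifted uniform grids of $N$ points each. On each grid, evaluating $Z+\hat w$ and $\hat\sigma^2$ and forming the sums in (13) takes a bounded number of Fourier transforms of length $2N$. So one step costs $O(\ell^2N\log N)$, and the total cost is $O(N^3\log^3N)$.

### 5.2 Auxiliary facts

The classical Lebesgue and Jackson estimates [Z] give the following for $\phi\in C[0,1]$, with $\phi$ periodic in the periodic case:

$$\|\pi_N\phi\|_\infty\lessapprox\|\phi\|_\infty,\qquad\|(I-\pi_N)\phi\|_\infty\lessapprox\sup_{|x-x'|\le1/N}|\phi(x)-\phi(x')|+|\phi(0)|+|\phi(1)|.\tag{14}$$

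The two boundary terms are absent in the periodic case. In the Dirichlet case, subtract the linear interpolant of the boundary values and extend oddly.

Put $\theta(\tau)=\min\big(1,2\sum_{k>N}e^{-\lambda_k\tau}\big)$. Then

$$\|S_\tau(I-\pi_N)\phi\|_\infty\le\theta(\tau)\,\|(I-\pi_N)\phi\|_\infty,\qquad\int_0^T\theta(\tau)\,d\tau\lessapprox N^{-2}.\tag{15}$$

For the second bound, split the integral at $\tau=N^{-2}\log N$. Bernstein's inequality and the heat kernel bounds give

$$\|\partial_x^2S_\tau\pi_N\phi\|_\infty\lessapprox(\tau+h)^{-1}\|\phi\|_\infty.\tag{16}$$

For a function $\varphi$ on $\mathcal D$, put
$$\mathrm{osc}(\varphi)=\sup\{|\varphi(t,x)-\varphi(t',x')|:\ |t-t'|\le h,\ |x-x'|\le1/N\}.$$
Let $\Omega_N$ be the event on which all $|\xi_{m,i,k}|\le\log N$ and $\mathrm{osc}(O^{\rm lo})\le N^{-\alpha}\log N$.

The probability of $\Omega_N^c$ decays faster than any power of $N$. Indeed, the first condition makes $O^{\rm lo}$ Lipschitz with constant $O(N^C)$. The second then follows from bounds on polynomially many Gaussian increments. By (2), each of these has variance $O(N^{-2\alpha})$, so a union bound applies.

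Finally, put $\eta=(I-\pi_N)Su_0$. By (14) and (15),
$$\|\eta(t)\|_\infty\lessapprox\theta(t)N^{-\alpha}.$$
Since $Z=Su_0-\eta+O^{\rm lo}$, we have $\mathrm{osc}(Z)\lessapprox N^{-\alpha}$ on $\Omega_N$.

### 5.3 Error analysis

Steps 1–4 are deterministic estimates on $\Omega_N$. Put $W=\mathcal Pg$.

**Step 1: regularity of the numerical solution.** We have $|g|\lessapprox1$, and the quadrature weights are positive. Also
$$h\sum_{0\le j<M}e^{-\lambda_kjh}\lesssim k^{-2}\qquad(k\le N).\tag{17}$$
Therefore (13) gives
$$|\langle w_m,e_k\rangle|\lessapprox k^{-2},\qquad|\langle w_{m+1}-w_m,e_k\rangle|\lessapprox h .$$
These two bounds hold on all of $\Omega$. They imply $\|w_m\|_\infty+\|\partial_xw_m\|_\infty\lessapprox1$ and $\|w_{m+1}-w_m\|_\infty\lessapprox1/N$.

By (12), $g=f_N(Z+\hat w)+\tilde O(N^{-2\alpha})$. Hence

$$\mathrm{osc}(Z+\hat w)+\mathrm{osc}(g)\lessapprox N^{-\alpha}.\tag{18}$$

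In the Dirichlet case we also have $|g|\lessapprox N^{-2\alpha}$ at $x=0,1$, because $Z$, $\hat w$ and $f(x,0)$ vanish there.

**Step 2: the error at grid times.** Rescale a cell to the unit square, with coordinates $(s,y)$. Recall that $\lambda_kh\le\pi^2T$ and $\sqrt{\lambda_k}/N\le\pi$ for $k\le N$. By (9) and (10), each of the functions
$$Z,\qquad\hat w,\qquad\hat\sigma^2,\qquad e^{-\lambda_k(t_{m+1}-t)}e_k(x)$$
extends to an entire function bounded by $CN^Ce^{C(|s|+|y|)}$. By Cauchy's estimates, on the cell it is within $CN^C(C/\ell)^\ell$ of a polynomial of degree at most $\ell$ in each variable. This error decays faster than any power of $N$.

Let $x_c$ be the spatial centre of the cell, and let $y_c$ be the value of $Z+\hat w$ at the centre of the cell. In (11), replace $f_N$ by its Taylor polynomial of degree $4$ at $(x_c,y_c)$. By (18), this changes $g$ by $\tilde O(N^{-5\alpha})$ on the cell. The odd powers of $\hat\sigma$ cancel. What remains is a polynomial of degree at most $4$ in $x-x_c$, $Z+\hat w-y_c$ and $\hat\sigma^2$, with coefficients $\tilde O(1)$.

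So on each cell, the integrand in (13) is within $\tilde O(N^{-5\alpha})$ of a polynomial that the rule integrates exactly. Each value of $\mathcal Q_m$ therefore differs from the corresponding integral by $\tilde O(hN^{-5\alpha})$. Summing over the steps with (17), and then over $k$, gives
$$\|w_m-\pi_NW(t_m)\|_\infty\lessapprox N^{-5\alpha}.$$

By (14), (15) and Step 1, $\|(I-\pi_N)W(t)\|_\infty\lessapprox N^{-2-\alpha}$ for all $t$. Since $5\alpha\ge2+\alpha$, we conclude that

$$\max_m\|w_m-W(t_m)\|_\infty\lessapprox N^{-2-\alpha}.\tag{19}$$

**Step 3: the extrapolation error.** The function $W_N=\pi_NW$ is absolutely continuous in time, with

$$\dot W_N(t)=\pi_Ng(t)+\int_0^t\partial_x^2S_\tau\pi_N\,g(t-\tau)\,d\tau .$$

By (16), $\|\dot W_N\|_\infty\lessapprox1$. By (16) and (18), for $t\le t'\le t+2h$,

$$\|\dot W_N(t')-\dot W_N(t)\|_\infty\lessapprox N^{-\alpha}+\frac h{t+h}.$$

The last term comes from the part of the integral with $t<\tau<t'$.

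For $m\ge1$ and $t\in[t_m,t_{m+1})$, linear extrapolation of $W_N$ from $t_{m-1}$ and $t_m$ therefore has error $\tilde O(hN^{-\alpha}+h^2/(t+h))$. On the first step, $\hat w=0$ and $|W|\lessapprox h$. Together with Step 2, this gives

$$\int_0^T\|\hat w(t)-W(t)\|_\infty\,dt\lessapprox N^{-2-\alpha}.\tag{20}$$

**Step 4: replacing $\sigma$ by $\hat\sigma$.** We show that

$$\big\|\mathcal P\big[F(Z+\hat w,\sigma)-g\big]\big\|_\infty\lessapprox N^{-2-\alpha}.\tag{21}$$

We have
$$\sigma^2-\hat\sigma^2=\rho(x)+O(N^{-2\alpha}e^{-N^2t}),\qquad\rho=\sum_{k>N}\frac{\mu_k}{2\lambda_k}(e_k^2-1).$$
In the periodic case $\rho=0$, because $N$ is odd and sines and cosines occur in pairs.

In the Dirichlet case $e_k^2-1=-\cos2\pi kx$, and the coefficients are nonincreasing and $O(k^{-2})$. Let $\rho_1(x)=\int_0^x\rho$, which vanishes at $x=0,1$. Abel summation gives
$$|\rho(x)|+N|\rho_1(x)|\lesssim\min\big(N^{-1},N^{-2}/\sin\pi x\big).$$
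Hence, in both cases,

$$\|\rho\|_\infty\lesssim N^{-1},\qquad\|\rho\|_{L^1}\lessapprox N^{-2},\qquad\|\rho_1\|_{L^1}\lessapprox N^{-3}.$$

Put $c=\frac12f_N''(Z+\hat w)$. By (12),

$$F(Z+\hat w,\sigma)-g=c\rho+\tilde O\big(N^{-2\alpha}|\rho|+N^{-2\alpha}e^{-N^2t}+N^{-5\alpha}\big).$$

The kernel of $S_\tau$ is $O(\tau^{-1/2})$, so $\mathcal P|\rho|\lesssim\|\rho\|_{L^1}$. Thus the $\tilde O$ term contributes $\tilde O(N^{-2-\alpha})$ to (21).

For the term $c\rho$, let $\tilde c$ be the piecewise linear interpolant of $c$ in space at the points $j/N$. By (18), $|c-\tilde c|\lessapprox N^{-\alpha}$ and $|\partial_x\tilde c|\lessapprox N^{1-\alpha}$. Write $c\rho=(c-\tilde c)\rho+\tilde c\,\partial_x\rho_1$, and integrate the second term by parts against the kernel of $S_\tau$, whose spatial derivative is $O(\tau^{-1})$. At every fixed time this gives

$$\|S_\tau(c\rho)\|_\infty\lessapprox\tau^{-1/2}N^{-2-\alpha}+\tau^{-1}N^{-3}.$$

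Use this bound for $\tau>h$, and use $\|c\rho\|_\infty\lessapprox N^{-1}$ for $\tau\le h$. Integrating in $\tau$ proves (21).

**Step 5: comparison with the conditional mean.** We have $\bar v=\mathcal P\,\mathbb E[f(u)|\mathcal F_N]$ and
$$u=(Z+\bar v)+Y+(v-\bar v)+\eta .$$
We make three replacements in $\mathbb E[f(u)|\mathcal F_N]$.

* Replace $f$ by $f_N$. By (4), the probability that $\|u\|_\infty>B_N$ decays faster than any power of $N$. So does the resulting error in $L^q(\Omega)$.
* Drop $v-\bar v$ and $\eta$ from the argument, using Proposition 9 and $|f_N'|\lessapprox1$.
* Integrate out $Y$, using (12) and its Gaussian counterpart. This is allowed because $Z+\bar v$ is $\mathcal F_N$-measurable and $Y$ is independent of $\mathcal F_N$.

The result is

$$\mathbb E[f(u)|\mathcal F_N]=F(Z+\bar v,\sigma)+\mathcal R,\qquad\sup_x\|\mathcal R(t,x)\|_q\lessapprox N^{-2-\alpha}+\theta(t)N^{-\alpha}.\tag{22}$$

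Write $F(Z+\bar v,\sigma)-F(Z+W,\sigma)=a\,(\bar v-W)$. The weights in (11) are positive and sum to $1$, so we can take $a\le L$ and $|a|\lessapprox1$. Then
$$\bar v-W=\mathcal P[a(\bar v-W)]+\Theta,$$
where

$$\Theta=\mathcal P\mathcal R+\mathcal P\big[F(Z+W,\sigma)-F(Z+\hat w,\sigma)\big]+\mathcal P\big[F(Z+\hat w,\sigma)-g\big].$$

The first term is controlled by (22) and (15), the second by (20), and the third by (21). Hence $\sup_z\|\mathbf 1_{\Omega_N}\Theta(z)\|_q\lessapprox N^{-2-\alpha}$.

Solving the linear equation gives $(\bar v-W)(z)=\Theta(z)+\langle G_z^a,a\Theta\rangle$. The upper bound in (3) depends only on $L$ and $T$. Therefore

$$\sup_z\|\mathbf 1_{\Omega_N}(\bar v-W)(z)\|_q\lessapprox N^{-2-\alpha}.$$

Together with Proposition 9 and (19), this proves the error bound on $\Omega_N$. The complement contributes less than any power of $N$, because $\|w_m\|_\infty\lessapprox1$ everywhere and $\|v\|_\infty$ has all moments.

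Finally, for white noise, output
$$\hat u=Z(z_*)+w_M(x_*)+Y(z_*).$$
Here $Y(z_*)$ is one further query, a centred normal variable of variance $\sigma^2(z_*)$ that is independent of the others. The error is $v(z_*)-w_M(x_*)+\eta(z_*)$, and $\eta(z_*)$ is exponentially small. So the error is $\tilde O(N^{-5/2})$ at cost $\tilde O(N^3)$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

We use the bound

$$\|(I-\pi_n)v(T)\|_{L^2(0,1)}\le\lambda_{n+1}^{-1}\|f(u)\|_\infty,\tag{23}$$

whose right side is $O(n^{-2})$ in $L^2(\Omega)$. Together with $\sum_{k>n}\mu_k/\lambda_k\lesssim n^{-2\gamma}$, it shows that $(I-\pi_n)u(T)$ has root mean square norm $O(n^{-\gamma})$.

**Lower bound in part 1.** For $n<k\le3n$ we have $\langle O(T),e_k\rangle=\xi(a_k)$, where $a_k=\sqrt{\mu_k}\,p_{k,T}\otimes e_k$. These $2n$ vectors are orthogonal, and $\|a_k\|^2\gtrsim n^{-1-2\gamma}$.

For an algorithm with at most $n$ queries, $I-R$ has trace at most $n$. Hence $\sum_k\|Ra_k\|^2/\|a_k\|^2\ge n$. The conditional variances of these coefficients therefore sum to
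$$\sum_{n<k\le3n}\|Ra_k\|^2\gtrsim n^{-2\gamma}.$$
By (23), the contribution of $v(T)$ to these modes is $O(n^{-2})=o(n^{-\gamma})$. This proves the lower bound.

**Upper bound in part 1.** For $k\le N$, divide $[0,T]$ into $M_k=\lceil N^2(N/k)^{\gamma-1/2}\rceil$ equal intervals. Query the increments of the $k$th noise mode over these intervals. Since $\gamma<\frac32$, this takes $O(N^3)$ queries. Let $R_0$ be the complementary projection.

As in Lemma 5, the $k$th mode $y_k$ of $\mathcal P^*\varphi$ satisfies $\|\dot y_k\|_{L^2}\le2\|\varphi_k\|_{L^2}$, and $p_{k,t}$ has total variation at most $2$. Approximation by piecewise constant functions therefore gives

$$\|R_0Q^{1/2}\mathcal P^*\|\lesssim\max_{k\le N}\frac{\sqrt{\mu_k}}{M_k}+\sup_{k>N}\frac{\sqrt{\mu_k}}{\lambda_k}\lesssim N^{-3/2-\gamma},$$

$$\|R_0Q^{1/2}p_z\|^2\lesssim\sum_{k\le N}\frac{\mu_k}{M_k}+\sum_{k>N}\frac{\mu_k}{\lambda_k}\lesssim N^{-2\gamma}.$$

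Apply Lemma 6 with $\psi^\circ=0$, and then Lemma 4(c). Put $a(x)=R_0\,\mathbb E[\nabla u(T,x)|\mathcal T]$. The estimator $\mathbb E[u(T,x)|\mathcal T]+\xi(a(x))$ has error $O(N^{-3/2-2\gamma})$, uniformly in $x$. This is $O(N^{-3\gamma})$.

The first $N^3$ Fourier coefficients of this estimator require only the $N^3$ further queries $\int_0^1a(x)e_k(x)\,dx$. Output these coefficients. The total error is $O(N^{-3\gamma})$, with $O(N^3)$ queries. This proves part 1.

**Parts 2 and 3.** If $\gamma<1$, take $\alpha=\gamma$. Otherwise take any $\alpha\in[\frac12,1)$. Since $\alpha<1$, we can choose $\vartheta$ with $\alpha/(2+\alpha)<\vartheta<1/3$. Given $n$, run the scheme with $N\asymp n^\vartheta$, and output the Fourier coefficients of

$$\hat u=\pi_n\big(S_Tu_0+O(T)\big)+w_M .$$

This needs the $n$ additional queries $\langle Y(T),e_k\rangle$, $k\le n$. They are independent centred normal variables with variances $\mu_kr_k(T)$.

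The cost is $O(n+N^3\log^3N)=O(n)$. By Theorem 2, the error is
$$O(n^{-\gamma})+\tilde O(n^{-\vartheta(2+\alpha)})=O(n^{-\alpha}).$$
So cost $O(\varepsilon^{-1/\alpha})$ suffices. Letting $\alpha$ approach $1$ proves part 3. For $\gamma<1$, part 1 gives the matching lower bound, because every query costs one unit. This proves part 2. ∎
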